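\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt, topsep=2pt}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sm}{\setminus}
\newcommand{\case}[1]{\smallskip\noindent\textbf{Case #1}}

\begin{document}

\title{Monochromatic cycle partitions of $3$-colored complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s, Gy\'arf\'as, and Pyber conjectured that every $r$-colored complete graph has a partition into $r$ monochromatic cycles. This is true for $r=2$, but Pokrovskiy showed that it fails for $r=3$. For large $3$-colored complete graphs it was known that ten cycles suffice, and that three disjoint cycles can cover all but $60$ vertices.

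We prove that for large $n$, every $3$-coloring of $K_n$ has three disjoint monochromatic cycles which miss at most one vertex. This is best possible. It shows that the number of cycles needed for three colors is exactly four when $n$ is large, and it answers a question of DeBiasio and Nelsen.
\end{abstract}

\section{Introduction}

An $r$-coloring of a graph assigns one of $r$ colors to each edge. Partitions are always partitions of the vertex set. As is usual in this subject, a cycle may be empty, a single vertex, or a single edge.

Lehel conjectured the following statement. It was proved for large $n$ by \L uczak, R\"odl, and Szemer\'edi \cite{LRS} and by Allen \cite{Al}, and in full by Bessy and Thomass\'e \cite{BT}.

\begin{theorem}[Bessy, Thomass\'e]
If the edges of $K_n$ are colored with two colors, then $K_n$ splits into two cycles, one of each color.
\end{theorem}

Balogh, Bar\'at, Gerbner, Gy\'arf\'as, and S\'ark\"ozy \cite{BBGGS} conjectured that minimum degree above $3n/4$ is enough. DeBiasio and Nelsen \cite{DN} proved this asymptotically, and Letzter \cite{Let} removed the error term. We will use the asymptotic form.

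\begin{theorem}[DeBiasio, Nelsen]\label{DN}
Let $\gamma>0$ and let $n$ be sufficiently large. Every $2$-colored graph with $n$ vertices and minimum degree at least $(3/4+\gamma)n$ splits into two cycles, one of each color.
\end{theorem}

In 1991, Erd\H{o}s, Gy\'arf\'as, and Pyber \cite{EGP} showed that $O(r^2\log r)$ monochromatic cycles partition any $r$-colored $K_n$, and conjectured that $r$ cycles do. Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy, and Szemer\'edi \cite{GRSS1} lowered the bound to $O(r\log r)$ for large $n$. Pokrovskiy \cite{P1} disproved the conjecture for all $r\ge3$, with colorings in which $r$ cycles miss just one vertex. Li and Wang \cite{LW} recently showed that for large $r$ the number of cycles needed is superlinear in $r$, and that $r$ cycles may have to miss a positive fraction of the vertices.

For three colors the conjecture is much closer to the truth. Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy, and Szemer\'edi \cite{GRSS2} covered $n-o(n)$ vertices with three disjoint cycles, and deduced that $17$ cycles suffice for large $n$. Lang, Schaudt, and Stein \cite{LSS} reduced $17$ to $10$. Pokrovskiy \cite{P2} replaced $o(n)$ by $43000$, and Letzter independently obtained $60$ (see \cite{P2}). DeBiasio and Nelsen \cite{DN} asked whether four cycles suffice, and more strongly whether one of the four can be a single vertex. We answer both questions for large $n$.

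\begin{theorem}\label{main}
There exists $n_0$ such that every $3$-coloring of $K_n$ with $n\ge n_0$ has three vertex disjoint monochromatic cycles which cover all but at most one vertex.
\end{theorem}

The example in Section \ref{sec:sharp} shows that the extra vertex is needed, so we obtain the following.

\begin{corollary}\label{four}
For all sufficiently large $n$, the least $k$ such that every $3$-coloring of $K_n$ has a partition into $k$ monochromatic cycles is $k=4$.
\end{corollary}

\subsection{Notation}

The colors are red, blue, and green. We color the pairs from $[4]=\{1,2,3,4\}$ by
\[
c(12)=c(34)=\text{red},\qquad c(13)=c(24)=\text{blue},\qquad c(14)=c(23)=\text{green}.
\]
Disjoint sets $A_1,\dots,A_t$ with $t\le4$ \emph{follow the pattern} if every edge between $A_i$ and $A_j$ has color $c(ij)$. A path with one vertex is \emph{trivial} and may be given any color. A vertex is \emph{red to} a set if all its edges to that set are red, and similarly for the other colors.

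\section{Sharpness example}\label{sec:sharp}

The following is Pokrovskiy's construction \cite{P1}, with part sizes chosen to cover every large $n$.

\begin{proposition}\label{sharp}
For $n\ge258$, some $3$-coloring of $K_n$ has no partition into three monochromatic cycles.
\end{proposition}

\begin{proof}
Write $n-3=15m+s$ with $0\le s\le14$, so $m\ge17$. Let $A_1,\dots,A_4$ follow the pattern and have sizes $5m+s$, $4m$, $3m$, $3m$, and let $A$ be their union. Color $A_1$ blue and the other three parts red. For each color $c$ add a vertex $v_c$ joined to $A$ in color $c$, and give $v_cv_{c'}$ the third color.

A monochromatic cycle meeting $A$ lies in $A_i\cup A_j\cup\{v_{c(ij)}\}$ for a pair $ij$ of its color. A cycle on the pair $12$ or $14$ cannot cover $A_1$, and a cycle on $23$ or $24$ cannot cover $A_2$. So two cycles cannot cover $A$. In a partition into three cycles, each cycle therefore meets $A$ and contains exactly one $v_c$. The three pairs have different colors and cover $[4]$, so they form a star, and by the above its center is $1$. But covering $A_3$ and $A_4$ then takes at least $6m-2>|A_1|$ vertices of $A_1$.
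\end{proof}

\section{Outline of the proof of Theorem \ref{main}}

Suppose first that one color, say red, is highly connected. Pokrovskiy's approach in \cite{P2} is to remove a red cycle so that few red edges remain, and to apply a result like Theorem \ref{DN} to the rest. This gives no information when the rest has bounded size. In Section \ref{sec:conn} we force the red cycle through a red complete bipartite graph, which can then lend vertices to the other two cycles. If this does not finish the proof, we show that almost all vertices lie in a nearly blue set or a nearly green set, and we find a solution with no red cycle.

If no color is highly connected, then each color has a sparse cut. In Section \ref{sec:structure} we intersect the three cuts and find three large sets which follow the pattern. In Section \ref{sec:absorb} we use these sets to join a bounded number of paths into three cycles; setting aside a structure for such a purpose goes back to \cite{EGP}. This works unless almost all vertices lie in three or four sets which follow the pattern. Such colorings are also the special ones in \cite{GRSS2} and \cite{P1}. We treat them in Section \ref{sec:split} by a Hall-type argument, with exact counting in the cases of equality.

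\section{Preliminary material}

\subsection{Bounded and large}

Suppose that Theorem \ref{main} is false. Take a counterexample $G=G_n$, with vertex set $V$, for each $n$ in an infinite set, and fix a non-principal ultrafilter on that set. All vertices, sets, and numbers below depend on $n$, except those called \emph{constants}. A statement is regarded as true if it holds for a set of $n$ in the ultrafilter. This convention only serves to replace a hierarchy of constants.

A number is \emph{bounded} if its absolute value is at most some constant, and \emph{large} if it exceeds every constant. Sets and paths are bounded or large according to their size. \emph{Many} means a large number, and \emph{almost all} means all but a bounded number. We write $x\prec y$ if $y-x$ is large, $x\approx y$ if $y-x$ is bounded, and $x\preceq y$ if either holds. Exactly one of $x\prec y$, $x\approx y$, $y\prec x$ is true. A bounded set has constant size, so its vertices can be examined one at a time. If objects of some kind exist with every constant size, then the biggest one is large.

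A set $A$ is \emph{homogeneous} for $Y$ if each vertex of $Y$ is joined to $A$ in a single color. By Ramsey's theorem, every large set contains a large monochromatic clique which is homogeneous for a given bounded set. Likewise, two disjoint large sets have large subsets joined in a single color.

We say that \emph{we are done} when we have found three disjoint monochromatic cycles missing at most one vertex, which is a contradiction. The missed vertex is said to be \emph{discarded}.

\subsection{Paths}

The first three parts of the next lemma are essentially in \cite{P1}. The proof is by depth first search, as in \cite{BKS}.

\begin{lemma}\label{paths}
\begin{enumerate}
\item Every graph splits into a path and two sets of equal size with no edges between them.
\item Every $3$-colored $K_{m,m}$ splits into at most three red or blue paths of even order and at most four balanced green complete bipartite graphs. In particular, it splits into at most seven monochromatic paths of even order.
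\item Every $3$-colored complete graph splits into a green path and at most three red or blue paths.
\item In a $2$-colored complete bipartite graph with sides $P,S$ and $|S|\ge|P|+3$, there are disjoint monochromatic paths which cover $P$ and have all their ends in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Depth first search maintains a path, a set $U$ of unvisited vertices, and a set $F$ of finished vertices, with no edges between $U$ and $F$. Each step moves one vertex from $U$ to the end of the path, or from the end of the path to $F$. Stopping when $|U|=|F|$ proves (i).

In a balanced bipartite graph with sides $P,S$, this path has even order, so $|F\cap P|=|U\cap S|$ and $|F\cap S|=|U\cap P|$. Apply this to the red graph, and then to the blue graph in each of the two resulting pairs, to get (ii). For (iii), apply (i) to the green graph and then use (ii).

For (iv), assume $|S|=|P|+3$ and search in the first color, always starting a new path in $S$. Stop when $|U\cap S|-|F\cap P|$ first equals $1$. The last step added a vertex of $S$ to the path or removed a vertex of $P$ from it, so both ends of the path are in $S$. It follows that $|F\cap S|-|U\cap P|=1$ too. Each of the pairs $(F\cap P,U\cap S)$ and $(U\cap P,F\cap S)$ is spanned by a path of the second color with ends in $S$.
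\end{proof}

We also need (iii) with a cycle in place of the green path. The proof adapts Pokrovskiy's notion of balanced components \cite{P2}.

\begin{lemma}\label{cyclepaths}
Every $3$-colored complete graph splits into a green cycle and at most $11$ red or blue paths.
\end{lemma}

\begin{proof}
Adjacency and components refer to the green graph. Let $\beta(K)$ be the minimum of $|K\sm J|$ over sets $J\subseteq K$ inducing a bipartite graph; note that $\beta$ is monotone. Call a set $W$ \emph{balanced} if $\beta(K)\le|W\sm K|$ for every component $K$ of $W$.

A balanced set splits into at most $11$ red or blue paths. Indeed, if some component has $|K|\ge|W|/2$, choose a bipartite $J\subseteq K$ with $|K\sm J|=|W\sm K|$. Apply Lemma \ref{paths}(ii) to this pair, and (iii) to the two sides of $J$. Otherwise, gather the components into three groups of size at most $|W|/2$. After setting aside at most one vertex, these split into three balanced pairs with no green edges across, and (ii) applies.

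By Lemma \ref{paths}(i), some path has a balanced complement $W$. Take a shortest such path. We may assume that it has at least three vertices and non-adjacent ends $u,v$. As $W+u$ is not balanced, its component $K_u$ containing $u$ satisfies
\[
|W\sm K_u|<\beta(K_u)\le|W\cap K_u|.
\]
The same holds for $v$, so some component of $W$ is adjacent to both $u$ and $v$. For each such component $K$, let $Q_K$ be the interior of a shortest $u,v$-path through $K$. Choose $K$ with $|K\sm Q_K|$ maximum, and close the path to a cycle using $Q_K$.

We check that $W'=W\sm Q_K$ is balanced. Let $K'$ be a component of $W'$. If $K'\subseteq K$, then $\beta(K')\le\beta(K)\le|W\sm K|$. If $K'$ is another component of $W$ adjacent to both $u$ and $v$, then $\beta(K')\le|K'\sm Q_{K'}|\le|K\sm Q_K|$. In the remaining case $K'$ is not adjacent to $u$, say, and $|K'|\le|W\sm K_u|<\beta(K_u)\le|K_u\sm(Q_K+u)|$. Each of the three bounds is at most $|W'\sm K'|$.
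\end{proof}

\subsection{Nearly monochromatic sets}

A large set $A$ is \emph{nearly $c$} if it contains no large monochromatic path of a color other than $c$. In that case there is a constant $C$ such that every $Y\subseteq A$ spans at most $C|Y|$ edges of other colors. So at most $20C$ vertices of $Y$ lie in more than $|Y|/10$ of those edges. Deleting these vertices for $Y=A$ leaves the \emph{core} of $A$.

\begin{observation}\label{core}
Let $A'$ consist of almost all vertices of the core of a nearly $c$ set. Let $\cF$ be a bounded family of disjoint paths of color $c$ outside $A'$, whose ends have many neighbors of color $c$ in $A'$. Then for $3|\cF|\le b\le|A'|$, some cycle of color $c$ consists of the paths in $\cF$ and exactly $b$ vertices of $A'$.
\end{observation}

\begin{proof}
Color $c$ has minimum degree at least $0.8|A'|$ in $A'$, so the paths can be joined greedily. For the last connection, use Williamson's theorem \cite{W}: in a graph with $m$ vertices and minimum degree at least $m/2+1$, any two vertices are joined by paths of all lengths from $2$ to $m-1$.
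\end{proof}

\begin{lemma}\label{surplus}
Let $M\subseteq U\subseteq V$, and let $d$ be an integer with $|M|\prec d\prec|U|$. Let $X_0$ be a bounded set outside $U$ whose vertices are green to almost all of $U$. Then there are a constant $b$ and a set $Y$ of size $d+b$, with $M\subseteq Y\subseteq U$, such that $Y\cup X_0$ splits into a green cycle containing $X_0$ and exactly $b$ red or blue paths.
\end{lemma}

\begin{proof}
If $U$ is nearly green, take $b=20C$ with $C$ as above, and any $Y$. Choose $b$ trivial paths which include all vertices with more than $|Y|/10$ non-green edges in $Y$. Dirac's theorem gives the green cycle.

Otherwise $U$ contains a large red or blue path $P$, which we shorten to at most $(d-|M|)/2$ vertices. Let $E$ be the bounded set of vertices in $U$ that are not green to $X_0$. Put $b=|E|+13$ and choose $Y\supseteq M\cup P$. Set aside $|X_0|$ vertices of $Y\sm(P\cup E)$, and apply Lemma \ref{cyclepaths} to the rest of that set. Use the vertices set aside to insert $X_0$ into the green cycle; at most one of them is left over. Counting this vertex, the path $P$, and the vertices of $(E\cap Y)\sm P$, we have at most $b$ paths. Cut $P$ to get exactly $b$.
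\end{proof}

\subsection{Segments}

Let $A_1,\dots,A_t$ be large sets which follow the pattern. An \emph{$i$-segment} is a path with both ends in $A_i$ and of color $c(ij)$ for some $j\in[t]$. Its interior may lie anywhere. A path of color $c(ij)$ whose ends have many neighbors of that color in $A_i\cup A_j$ extends to a segment, using at most three more vertices. Vertices of $A_i$ not otherwise in use are always regarded as trivial $i$-segments, and $u_i$ denotes the current number of $i$-segments. By alternating between $i$-segments and $j$-segments we get the following.

\begin{observation}\label{segments}
Suppose that the segments are disjoint, that integers $m_{ij}=m_{ji}\ge0$ satisfy $\sum_jm_{ij}=u_i$, and that at most $m_{ij}$ non-trivial $i$-segments have color $c(ij)$. Then the segments can be joined into monochromatic cycles, one for each pair with $m_{ij}>0$.

In particular, let $t=3$. If boundedly many segments are non-trivial and $u_i\prec u_j+u_k$ whenever $\{i,j,k\}=[3]$, then after discarding at most one vertex we may take $m_{ij}=(u_i+u_j-u_k)/2$.
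\end{observation}

\section{A highly connected color}\label{sec:conn}

Put $\kappa=10^{12}$. A color is \emph{highly connected} if it has a $\kappa$-connected subgraph containing almost all vertices. This section proves the following lemma.

\begin{lemma}\label{notconn}
No color is highly connected.
\end{lemma}

We use the main result of \cite{P2}.

\begin{theorem}[Pokrovskiy]\label{Pok}
Every $k$-connected graph $H$ has a cycle $C$ with $\Delta(H-C)\le\frac{|H-C|}{k+1}+3$.
\end{theorem}

Suppose that red is highly connected, and let $H$ be a maximal red $\kappa$-connected subgraph containing almost all vertices. Vertices outside $H$ have bounded red degree. Call a set $Y$ \emph{thin} if it is large and its red maximum degree is at most $|Y|/10+O(1)$. By Theorem \ref{DN}, we are done if some red cycle has a thin complement.

\subsection{Finding a skeleton}

\begin{claim}\label{dense}
There is a constant $\delta>0$ such that $H$ has at least $\delta n^2$ edges.
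\end{claim}

\begin{proof}
Otherwise the set $B$ of vertices with red degree at least $n/20$ has size $o(n)$. It suffices to find a red cycle containing $B$ with at most $n/2$ vertices, so assume $|B|\ge2$. Define a graph $F$ on $B$ by joining two vertices if they have at least $n/1000$ common red neighbors. Any $40$ vertices span an edge of $F$. Remove a maximal independent set from $F$ forty times in succession, and let $B_0$ be the union of these sets. Then $|B_0|\le1600$, and each vertex of $B\sm B_0$ has $40$ $F$-neighbors in $B_0$.

For each pair in $B_0$, take $\kappa$ internally disjoint paths in $H$ and keep the $40$ shortest. Let $H'$ be the union of $F$ and the paths kept. It has at most $n/4000$ vertices, and no set of fewer than $40$ vertices separates two vertices of $B$ in it.

Now $H'$ has a cycle through $B$, by the Chv\'atal--Erd\H{o}s argument \cite{CE} (see also \cite{BLLTV}). Indeed, let $C$ be a cycle with the most vertices of $B$; it has at least two. Suppose $v\in B\sm C$, and take a largest fan from $v$ to $C$. Each open arc between consecutive ends of the fan contains a vertex of $B$, as otherwise $v$ could be inserted. Such a vertex is not on the fan, so by Menger's theorem the fan has at least $40$ paths. Direct $C$ and take the first vertex of $B$ on each arc. Two of these are adjacent, and rerouting gives a cycle through $v$ and $B\cap C$, a contradiction.

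Finally, replace each edge of $F$ on the cycle by a red path of length two through a new vertex.
\end{proof}

\begin{definition}[Skeleton]
A skeleton consists of two disjoint large monochromatic cliques $L,R$ with $|L|\approx|R|$ and only red edges between them, together with a bounded family of disjoint red paths outside $L\cup R$. Each end of each path must be \emph{attached} to one of $L,R$, in which it has many red neighbors. The set $Y$ of all other vertices is the \emph{remainder}. The \emph{imbalance} is
\[
e=|L|-|R|+\tfrac12\big(\#\{\text{ends attached to }R\}-\#\{\text{ends attached to }L\}\big),
\]
where a trivial path has two ends.
\end{definition}

If we remove boundedly many vertices from $L\cup R$, with $e$ more from $L$ than from $R$, then the rest of the skeleton is spanned by a red cycle. This is Observation \ref{segments} with $t=2$.

\begin{claim}\label{thin}
No skeleton has a thin remainder.
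\end{claim}

\begin{proof}
Suppose that $Y$ is thin and, by symmetry, that $e\ge0$. If $e$ vertices of $L$ each have at most $|Y|/10$ red neighbors in $Y$, move them to $Y$. Otherwise many vertices of $Y$ have at least $|L|/20$ red neighbors in $L$, and we make $e$ of them trivial paths attached to $L$. Either way we get a red cycle with a thin complement.
\end{proof}

\begin{claim}
Some skeleton has a bounded remainder.
\end{claim}

\begin{proof}
By Mader's theorem \cite{M}, average degree $4k$ forces a $k$-connected subgraph. So Claim \ref{dense} gives an $\Omega(n)$-connected subgraph $K$ of $H$. For each vertex of $H-K$ fix a fan of $\kappa$ paths to $K$. Call a pair of vertices of $K$ \emph{bad} if they are ends of the same fan; there are $O(n)$ bad pairs. For constant $t$, the graph $K$ has $\Omega(n^{2t})$ copies of $K_{t,t}$, and only $O(n^{2t-1})$ of them contain a bad pair. Hence $K$ has a complete bipartite subgraph with large sides $L_0,R$ and no bad pair. We may assume that $L_0$ and $R$ are monochromatic cliques of the same size, at most $\sqrt n$.

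Choose a set $Z$ of $10$ vertices in $L_0$ and put $L=L_0\sm Z$. Deleting $L\cup R$ destroys at most one path of each fan, so $H-(L\cup R)$ is $10$-connected. Add a clique $\Gamma$ of $n$ new vertices, all adjacent to $Z$, and apply Theorem \ref{Pok} with $k=10$. Let the cycle $C$ miss $\Gamma'\subseteq\Gamma$ and a set $W$ of old vertices. Since $\Gamma'$ is a clique, $10|\Gamma'|\le|W|+44$. So $C$ meets $\Gamma$, and $W$ has red maximum degree at most $|W|/10+4$.

The graph $C-\Gamma$ consists of at most $10$ red paths with ends in $Z$. With $L$ and $R$ they form a skeleton. Its remainder $W\cup(V\sm V(H))$ is bounded by Claim \ref{thin}.
\end{proof}

\subsection{Covering the remainder}

From now on skeletons have bounded remainders, except when we appeal to Claim \ref{thin}. A \emph{sample} is a pair of large sets $L'\subseteq L$ and $R'\subseteq R$ which are homogeneous for $Y$. The \emph{type} of a vertex of $Y$ records its colors to $L'$ and to $R'$. For instance, type $bg$ means blue to $L'$ and green to $R'$.

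\begin{claim}
In every skeleton, one of $L,R$ is blue and the other is green.
\end{claim}

\begin{proof}
Take a sample. Move every vertex with an $r$ in its type into the skeleton as a trivial path, and update $Y$ and $e$. Now $Y$ can be covered by a blue and a green cycle alternating between $Y$ and $R'$, which use $|Y|$ vertices of $R'$. If $e\le-|Y|$, we put the remaining surplus of $R$ into the cycle that has the color of $R$, and we are done. If $e>-|Y|$ and $L$ is red, we put the surplus of $L$ into the red cycle. So $L$ is not red, and by symmetry neither is $R$.

Suppose that both are blue, say. If at most one vertex has type $gg$, discard it. Cover the rest of $Y$ by a blue cycle through $L'$ and a blue cycle through $R'$, with lengths chosen to correct the imbalance. If two vertices have type $gg$, then one green cycle through $L'$ and $R'$ covers all of $Y$ except type $bb$. A blue cycle covers type $bb$ and corrects the imbalance. It visits both $L'$ and $R'$ if there are at least two such vertices, and only the side with a surplus otherwise.
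\end{proof}

We always take $L$ to be blue and $R$ to be green. Given a sample, let
\[
S=\{\text{type }bg\},\qquad T=\{\text{type }gb\},\qquad P=\{\text{types }rr,\ gr,\ rb\}.
\]
These sets are unchanged if we exchange $L$ with $R$ and blue with green.

A bounded path in $Y\cup L\cup R$ is \emph{good} if it is blue and its ends have many blue neighbors in $L$, or green and its ends have many green neighbors in $R$. Boundedly many disjoint good paths can be joined into a blue and a green cycle, whose lengths can be chosen to correct any imbalance. Every vertex of $Y\sm T$ is a trivial good path or can be moved into the skeleton. Therefore
\begin{equation}\label{good}
\text{we are done if disjoint good paths cover all but at most one vertex of $T$.}
\end{equation}

\begin{claim}\label{local}
The following hold for every skeleton and sample.
\begin{enumerate}
\item $|T|\ge2$. Each of the types $bb$ and $gg$ occurs at most once. Between $S$ and $T$ there are no two disjoint blue edges and no two disjoint green edges.
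\item $|e|\le|Y|$. Also $|S|\ge|P|+|T|+2$, with equality only if $S$ is a red clique.
\end{enumerate}
\end{claim}

\begin{proof}
Two vertices of type $bb$, or two disjoint blue $S,T$-edges, can serve as the two ends of a good blue path which runs through $R'$ and covers $T$. So (i) follows from \eqref{good} and symmetry.

For (ii), let $\beta$ and $\gamma$ count the types $bb$ and $gg$. Move the types $br$ and $rg$ into the skeleton, and let $e'$ be the new imbalance. Let $\pi_b$ and $\pi_g$ be the least numbers of blue paths and of green paths, respectively, that partition $S$.

Attach the types $rr$ and $gr$ to $R$. Cover the types $rb$, $gb$, $bb$ by a blue cycle alternating with $R'$. Discard the vertex of type $gg$, or a vertex of $R$ if there is none. Now $L$ has surplus $e'+|P|+|T|+\beta+1-\gamma$. A second blue cycle can cover $S$ together with any bounded number, at least $\pi_b$, of vertices of $L$. Since we are not done, this construction and its mirror image give
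\[
e'+|P|+|T|+\beta-\gamma+2\le\pi_b,\qquad -e'+|P|+|T|+\gamma-\beta+2\le\pi_g.
\]
As $\pi_b,\pi_g\le|S|$, we get $|e'|\le|S|$ and hence $|e|\le|Y|$. Adding the two inequalities gives the rest.
\end{proof}

By (i), the blue $S,T$-edges form a star, and so do the green ones. If such a star has one edge, we take its \emph{center} to be the end in $S$; an empty star has no center. We define $F\subseteq S$ and $T_0\subseteq T$ as follows.

If $T$ contains two distinct centers, discard one and cover the other by a good path with three vertices. Let $F\subseteq S$ consist of the ends of this path. Otherwise, let $F$ be the set of centers in $S$, and discard one vertex of $T$, namely the center if there is one. In both cases let $T_0$ be the rest of $T$. Then
\begin{equation}\label{T0}
|F|\le2,\qquad 1\le|T_0|<|S\sm F|,\qquad\text{all edges between $T_0$ and $S\sm F$ are red,}
\end{equation}
where $T_0\neq\emptyset$ by \eqref{good}. Again by \eqref{good}, we are done if we can bring $T_0$ into the red paths without using $F$ and without putting new vertices of type $gb$ into the remainder.

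\subsection{Recovering the structure}

Choose a skeleton and sample which maximize $\min\{2,\nu_b\}+\min\{2,\nu_g\}$, where $\nu_b$ and $\nu_g$ count the blue and the green $S,T$-edges. We may assume $L'=L$, $R'=R$, and $|L|=|R|$. To arrange this, extend the paths so that their ends lie in $L\cup R$, shrink $L'$ and $R'$ to unused sets of equal size, and cover the rest of $L\cup R$ by boundedly many red paths. Fix this skeleton and its sets $Y,S,T,F,T_0$.

Call a bounded set $J$ of vertices on the paths \emph{removable} if deleting it leaves a skeleton, or if it is a subpath whose two neighbors on its path are joined by a red edge. In both cases $Y\cup J$ is the remainder of a skeleton.

\begin{claim}\label{removable}
Let $J$ be removable and take any sample for $Y\cup J$. At most one vertex of $J$ has type $bg$ or $gb$, and at most $|Y|+3$ have a type other than $br$ and $rg$.
\end{claim}

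\begin{proof}
The vertices of $Y$ keep their types. By Claim \ref{local}(i) and our choice of skeleton, every blue or green edge between types $bg$ and $gb$ in $Y\cup J$ contains one of the centers in $Y$. So vertices of $J$ of type $bg$ are red to $T_0$, and those of type $gb$ are red to $S\sm F$.

Direct the paths of the fixed skeleton and list their vertices, one path after another. Suppose that $u,u'$ are consecutive among the vertices of $J$ having these two types. Delete the edge leaving $u$, the edge entering $u'$, and the vertices of $J$ between $u$ and $u'$. All resulting ends other than $u,u'$ can be attached. By \eqref{T0}, we can join $u$ to $u'$ by a red path which covers $T_0$ and otherwise uses only $S\sm F$. Then we are done.

This proves the first statement. The second follows from Claim \ref{local} applied to $Y\cup J$.
\end{proof}

\begin{claim}\label{Nbounded}
Let $N$ be the set of vertices on the paths with fewer than $|L|/100$ red neighbors in $L\cup R$. Then $N$ is bounded.
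\end{claim}

\begin{proof}
Suppose not. We first find a removable $J\subseteq N$ with $|J|\ge10$. A \emph{gap} is a maximal subpath consisting of interior vertices which lie in $N$. If the longest gap is bounded, let $J$ be the union of ten gaps.

Otherwise take a large gap. Let $J$ be a shortest subpath of it, with at least ten vertices, which is the whole gap or whose two neighbors are joined by a red edge. The red maximum degree inside $J$ is at most $20$. We show that $J$ is bounded, and hence removable.

Suppose that $J$ is large, and let $Y^+$ be the set of vertices of $Y$ with many red neighbors in $J$. If $Y^+=\emptyset$, then removing $J$ gives a thin remainder. If $Y^+\ne\emptyset$, choose a large $\ell$ such that each vertex of $Y^+$ has at least $\ell|Y^+|$ red neighbors in $J$. Walk along $J$ until some $y\in Y^+$ has met $\ell$ red neighbors, and reroute the path through $y$ from the first of them to the last. Continue from the next vertex with $Y^+-y$, and so on. All of $Y^+$ enters the path and a large subset of $J$ leaves it, so the remainder is again thin. Both outcomes contradict Claim \ref{thin}.

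At most $|L|/10$ vertices of $L\cup R$ have $|J|/10$ or more red neighbors in $J$. So there is a sample in which at least eight vertices of $J$ have no $r$ in their type. Claims \ref{local}(i) and \ref{removable} allow only three.
\end{proof}

It follows that every bounded set of vertices on the paths which contains $N$ is removable. Let $A_1$ be the set of vertices that are blue to at least $90\%$ of $L$ and red to at least $90\%$ of $R$. Let $A_2$ be the set of those that are red to at least $90\%$ of $L$ and green to at least $90\%$ of $R$.

\begin{claim}
Almost all vertices lie in $A_1\cup A_2$. The set $A_1$ is nearly blue and $A_2$ is nearly green.
\end{claim}

\begin{proof}
If $v\notin A_1\cup A_2$, then for at least $1\%$ of the pairs $(x,y)\in L\times R$ the colors of $(vx,vy)$ are neither $br$ nor $rg$. Suppose that a removable set $J$ contains $200(|Y|+4)$ such vertices. For a constant fraction of the pairs, this event occurs for at least $|Y|+4$ of them. The sets $L$ and $R$ split into boundedly many classes according to their colors to $J$, so one such pair lies in two large classes. These classes form a sample which contradicts Claim \ref{removable}. This proves the first statement.

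Enlarge $Y$ to include $N$ and $V\sm(A_1\cup A_2)$, and take a sample. Any bounded set of vertices outside $Y$ can now be made into trivial paths of a skeleton with remainder $Y$. Let $m=3|Y|+2$.

Suppose that $A_1\sm Y$ contains a red path with $m$ vertices. We may attach it to $R$ as one path or as $m$ trivial paths. The two imbalances differ by $m-1$, contrary to Claim \ref{local}(ii).

Suppose that $A_1$ contains a large green path. A vertex of $T$ with many red or blue neighbors in $A_1$ can be placed between two of them, giving a path of the skeleton or a good path. So by \eqref{good}, two vertices $z,z'\in T$ are green to almost all of $A_1$. Choose a green path $Q\subseteq A_1\sm Y$ with $m$ vertices, whose ends are green to $z$ and $z'$. Make its vertices trivial paths attached to $R$, so that $|e|\le|Y|$, and then remove them from the skeleton. The imbalance falls by $m$. Now carry out the mirror image of the construction in Claim \ref{local}(ii), with $Q$ in place of a vertex of $L'$ between $z$ and $z'$. The surplus of $R$ is at least $|S|$, so we are done.

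Thus $A_1$ is nearly blue, and $A_2$ is nearly green by symmetry.
\end{proof}

\begin{proof}[Proof of Lemma \ref{notconn}]
Enlarge $Y$ once more so that $V\sm Y$ lies in the cores of $A_1$ and $A_2$. Take a skeleton with remainder $Y$ and a sample, and let $P,S,T,F,T_0$ now refer to these.

We claim that there is $S'\subseteq S$ with $|S'|\ge|P|+3$ and no two disjoint red edges between $P$ and $S'$. Two disjoint red edges from $P$ to $S\sm F$ extend by \eqref{T0} to a red path through $T_0$ with ends in $P$, and then we are done. So $S'=S\sm F$ works if $|S|\ge|P|+5$. Otherwise Claim \ref{local} shows that $|S|=|P|+4$, that $|T|=2$, and that $S$ is a red clique. Then $T$ consists of the discarded vertex and one vertex $z\in T_0$. If there are two disjoint red edges from $P$ to $S$, then $|S\sm F|\ge4$, and they extend to a red path through $z$. So $S'=S$ works.

Thus a single vertex $w$ meets all red edges between $P$ and $S'$. Delete $w$ from $S'$. If $P\neq\emptyset$, discard one vertex of $P$, namely $w$ if $w\in P$. By Lemma \ref{paths}(iv), the rest of $P$ is covered by blue and green paths with ends in $S$. Cover $T$ by a green cycle alternating with $L'$. Every other vertex of $Y$ is blue to $L'$ or green to $R'$. By Observation \ref{core}, a blue cycle through $A_1$ and a green cycle through $A_2$ cover everything that is left.
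\end{proof}

\section{Sparse cuts in all colors}\label{sec:structure}

\begin{definition}[Split coloring]
For $t\in\{3,4\}$, we say $G$ is $t$-split if almost all vertices lie in $t$ large sets which follow the pattern.
\end{definition}

\begin{definition}[Triangular structure]\label{tri}
A triangular structure is a partition $V=U_1\cup U_2\cup U_3\cup D\cup X$ with $X$ bounded, together with a large $\rho$ and sets $R_i\subseteq B_i\subseteq U_i$ of sizes $\rho$ and $2\rho$, such that the following hold for $\{i,j,k\}=[3]$. Here a vertex is \emph{anchored} in color $c(ij)$ if it has at least $\rho/4$ neighbors of that color in $R_i$ or in $R_j$.
\begin{enumerate}
\item $B_1,B_2,B_3$ follow the pattern.
\item Every vertex of $U_i$ has at least $\rho/4$ neighbors of color $c(ij)$ in $R_j$.
\item Every vertex of $D$ is anchored in all three colors, and has at least $\rho/4$ neighbors in $R_i$ in one of the colors $c(ij),c(ik)$.
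\item There is a large set $Q$ such that either $Q\subseteq D$, or for some $i$ we have $Q\subseteq U_i$ and a matching of color $c(jk)$ from $Q$ into $U_j\cup U_k$. The set $Q$ and the matching avoid $B_1\cup B_2\cup B_3$.
\end{enumerate}
\end{definition}

\begin{lemma}[Main structural lemma]\label{structure}
$G$ is $3$-split, is $4$-split, or has a triangular structure.
\end{lemma}

\begin{proof}
Fix a color $c$ and start with $T=V$. While $|T|>0.9n$ and color $c$ is not $\kappa$-connected on $T$, take a separator of size less than $\kappa$ and remove from $T$ the smallest component that it leaves. By Lemma \ref{notconn}, both $T$ and $V\sm T$ are large at the end. Each vertex outside $T$ has fewer than $\kappa$ neighbors of color $c$ in $T$. Call this the \emph{$c$-cut}. Sets $Y,Y'$ on opposite sides of it are joined by at most $\kappa(|Y|+|Y'|)$ edges of color $c$. Consequently:
\begin{quote}
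$(*)$ If $Y$ is a large set on one side, then almost all vertices on the other side have fewer than $|Y|/20$ neighbors of color $c$ in $Y$.
\end{quote}

The three cuts divide $V$ into classes indexed by $\{0,1\}^3$. By $(*)$, two antipodal classes cannot both be large. Each coordinate takes both values on the large classes, so two large classes are at distance two. A large class which differs from them in their common coordinate is at distance two from both. We may therefore assume that the classes $100$, $010$, $001$ are large. Name them $A_1,A_2,A_3$ so that the $c(jk)$-cut separates $A_i$ from the other two. The only other classes that can be large are $A_0=000$ and $A_4=111$, and at most one of them is.

Suppose that $A_4$ is large. By $(*)$, after deleting a bounded set, each vertex of $A_i$ has color $c(ij)$ to at least $80\%$ of $A_j$, for all distinct $i,j\in[4]$. So $A_i\cup A_j$ is $\kappa$-connected in color $c(ij)$. By Lemma \ref{notconn}, the two such sets of a given color are not joined by a matching of size $\kappa$ in that color. Deleting another bounded set shows that $G$ is $4$-split.

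Suppose now that $A_4$ is bounded. Choose large sets $B_i\subseteq A_i$, $i\in[3]$, of size $3\rho$, with each pair joined in one color. They follow the pattern by $(*)$. Choose $R_i\subseteq B_i$ of size $\rho$. Let $X$ consist of the bounded classes and all exceptions to $(*)$ for the sets $R_i$. For the moment, define anchoring with $\rho/3$ in place of $\rho/4$. Let $U_i$ be the set of vertices outside $X$ which are not anchored in color $c(jk)$, and let $D$ be the set of remaining vertices outside $X$.

We have $B_i\subseteq A_i\sm X\subseteq U_i$, and these vertices satisfy (ii). A vertex of $A_0\sm X$ has fewer than $\rho/20$ neighbors of color $c(ik)$ in $R_j$, for every $j$. So it satisfies (iii) if it lies in $D$, and (ii) if it lies in $U_i$. In particular the sets $U_i$ are disjoint.

If $D$ is bounded, and for no $i$ is there a large matching of color $c(jk)$ between $U_i$ and $U_j\cup U_k$, then $G$ is $3$-split. Otherwise choose a large $Q$ as in (iv) with $|Q|\le\rho/100$, ignoring the last condition. Delete $Q$ and its matching from the sets $B_i$ and $R_i$, and trim these sets to sizes $2\rho'$ and $\rho'=\lfloor0.98\rho\rfloor$. This is a triangular structure.
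\end{proof}

\section{Connecting and absorbing}\label{sec:absorb}

\begin{lemma}\label{notri}
$G$ has no triangular structure.
\end{lemma}

Suppose that it has one. Put $R=R_1\cup R_2\cup R_3$ and $B=B_1\cup B_2\cup B_3$. A monochromatic path is \emph{anchored} if it avoids $R$ and its ends are anchored in its color. We may assume that $Q$ is a monochromatic clique, homogeneous for $X$. A non-trivial monochromatic path in $Q\cup X$ with ends in $Q$ is anchored, or becomes so when two matching edges are added. Placing each vertex of $X$ between two vertices of $Q$, we obtain a family $\cG$ of disjoint anchored paths which covers $X$ and has boundedly many vertices.

\begin{claim}\label{triangle}
Let $\cF$ be a bounded family of disjoint anchored paths which covers $X$ and only boundedly many vertices of $B$. Let $V'$ be the uncovered set. If $|U_i\cap V'|\prec|V'|/2$ for all $i$, then we are done.
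\end{claim}

\begin{proof}
Add the vertices of $D\cap V'$ one at a time to a currently smallest one of the three sets $U_i\cap V'$. This gives sets $V_i$ with $|V_i|\prec|V'|/2$; say $V_1$ is the biggest. Choose a large $\ell\le\rho/2$ with $|V_1|+\ell\le|V_2|+|V_3|$, and extend $R_1$ to a set $R_1'\subseteq B_1\cap V'$ of size $2\rho-\ell$.

Since $|V_2|,|V_3|\succeq2\rho$, the sizes of $V_1\sm R_1'$, $V_2\sm R_2$, $V_3\sm R_3$ satisfy the triangle inequalities. Apart from at most one trivial path, these sets therefore split into three balanced pairs, with the two sides of each pair in different sets $V_i$. Apply Lemma \ref{paths}(ii) to each pair. For each color, one side of the pair is anchored in that color, so each path becomes anchored once one end is cut off as a trivial path.

Boundedly many anchored paths now cover everything outside $R_1'\cup R_2\cup R_3$. Extend them to segments for these three sets. Then $u_1\approx2\rho-\ell$ and $u_2\approx u_3\approx\rho$, so Observation \ref{segments} applies.
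\end{proof}

Put $W=U_2\cup U_3\cup D$ and $d=|U_1|-|W|$. By Claim \ref{triangle} applied to $\cG$, and by symmetry, we may assume $d\succeq0$. Since $|U_2|,|U_3|\le|W|-2\rho$, the same claim gives the following.
\begin{quote}
$(\dagger)$ If $\ell\le\rho$ is large, then no bounded family of disjoint anchored paths avoiding $\cG$ and $B_1$ covers exactly $d+\ell$ vertices of $U_1$ and boundedly many others.
\end{quote}

Let $U=U_1\sm B_1$ and $W'=W\sm R$, so that $|U|-|W'|=d$ and $|W'|\ge2\rho$. Let $M$ be the set of vertices of $U\sm V(\cG)$ with at least $14$ green neighbors in $W'\sm V(\cG)$.

\begin{claim}\label{M}
$2|M|\preceq d$.
\end{claim}

\begin{proof}
Otherwise choose $h\le|M|$ such that $2h-d$ is large and at most $\rho$. Apply Lemma \ref{paths}(ii) between $h$ vertices of $M$ and $h$ other vertices of $U\sm V(\cG)$. The red and blue paths are anchored. Cut one end off each green path so that both its ends lie in $M$, and extend these ends into $W'\sm V(\cG)$. All paths are now anchored, contrary to $(\dagger)$.
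\end{proof}

Assign each end of a red or blue anchored path to a set $R_i$ which anchors it. The end has \emph{charge} $-\frac12$ if $i=1$ and $+\frac12$ otherwise. By Definition \ref{tri}, a red or blue path with ends in $U$ can be given charge $1$, and a trivial path in $W'$ can be given charge $-1$.

\begin{claim}\label{charge}
Suppose that a green cycle and boundedly many red or blue anchored paths are disjoint, avoid $B_1\cup R$, and cover $X$ and almost all of $M$. Define the \emph{excess} to be the total charge, plus the number of uncovered vertices in $U$, minus the number in $W'$. If the excess is zero, then we are done.
\end{claim}

\begin{proof}
By adding boundedly many trivial paths, we may assume that the uncovered parts of $U$ and $W'$ have equal size and avoid $M$. There is no green $K_{s,s}$ between them, for some constant $s$. So Lemma \ref{paths}(ii) splits them into boundedly many red or blue paths. After cutting off the ends in $W'$, these are anchored and have total charge zero.

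Extend all paths to segments for $B_1,R_2,R_3$. Each path changes $u_1-u_2-u_3$ by its charge, so $u_1=u_2+u_3$ at the end. Observation \ref{segments} gives a red and a blue cycle.
\end{proof}

\begin{proof}[Proof of Lemma \ref{notri}]
\case{1} ($d$ is large). Place each vertex of $X$ with many red or blue neighbors in $U$ between two of them. The set $X_0$ of other vertices of $X$ is green to almost all of $U$. The excess is now some $d'\approx d$, and $|M|\prec d'\prec|U|$ by Claim \ref{M}. Lemma \ref{surplus}, applied to $d'$ and the unused parts of $M$ and $U$, brings the excess to zero.

\case{2} ($d$ is bounded). Now $M$ is bounded. Choose a large monochromatic clique $Q_1\subseteq U$ which is homogeneous for $X$. By $(\dagger)$, the clique $Q_1$ is green and $Q\subseteq W'$. Put each vertex of $X$ which is red or blue to $Q$ or $Q_1$ into a bounded anchored path of that color. The set $X_0$ of other vertices of $X$ is green to $Q\cup Q_1$. Let $e$ be the excess, which is bounded.

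If $Q$ is green, take a green cycle through $X_0$ with $e$ more vertices in $Q_1$ than in $Q$. It visits both cliques if $|X_0|\ge2$, and at most one otherwise. If $Q$ is red or blue, add an anchored path through enough vertices of $Q$ to raise $e$ to at least $|X_0|$. Then take a green cycle through $X_0$ and $e$ vertices of $Q_1$.

In both cases Claim \ref{charge} applies.
\end{proof}

\section{Split colorings}\label{sec:split}

In this section $V=A_1\cup\dots\cup A_t\cup X$, where $X$ is bounded and the large sets $A_i$ follow the pattern. Put $a_i=|A_i|$. A vertex of $X$ \emph{joins} the pair $ij$ if it has many neighbors of color $c(ij)$ in $A_i\cup A_j$. It can then be put into a segment with three vertices.

\subsection{Four large parts}

We first solve a weighted version of the problem.

\begin{lemma}\label{tree}
Let $p_{ij}\ge0$ for distinct $i,j\in[4]$, and suppose that $a_i=\sum_jp_{ij}>0$ for all $i$. There is a spanning tree $H$ of $K_4$ such that, with $b_i=\sum_{j:ij\notin H}p_{ij}$, every non-empty set $I$ within one side of $H$ satisfies
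\begin{equation}\label{hall}
\sum_{i\in I}b_i<\sum_{j\in N_H(I)}a_j.
\end{equation}
The same holds with $\prec$ in place of $<$ if all $a_i$ are large.
\end{lemma}

\begin{proof}
The proof only adds and compares, so it remains valid with $\prec,\approx$ in place of $<,=$. Put $w_{ij}=a_j+p_{ij}$, so that $a_j\le w_{ij}\le a_i+a_j$. The star with center $i$ works if $\sum_{j\ne i}(a_j-p_{ji})<a_i$. The path $ijkl$ works if
\[
\text{(a) } w_{ij}>a_i,\quad \text{(b) } w_{lk}>a_l,\quad \text{(c) } w_{ki}<w_{ij}+a_l,\quad \text{(d) } w_{jl}<w_{lk}+a_i.
\]
Assume $a_1\ge a_2\ge a_3\ge a_4$, and suppose that no tree works.

\case{1} ($a_1>a_2$). We claim that some path $i1kl$ satisfies (b) and (d). Suppose not. Put $s=a_2+a_3+a_4$ and $z_l=p_{1l}+p_{l1}+2a_l-s$ for $l\ne1$. The star at $1$ fails, so $z_2+z_3+z_4\le0$. For each $l$ there are two possibilities. If $w_{lk}\le a_l$ for both $k\notin\{1,l\}$, then summing gives $z_l\ge p_{1l}$. Otherwise, the failure of (d) gives $z_l\ge p_{l1}+p_{lk}$ for each such $k$ with $w_{lk}>a_l$. Hence every $z_l$ is zero.

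If $a_l=a_4$, then $p_{lk}>0$ implies $w_{lk}>a_l$, so the second possibility would give $a_l=0$. Thus the first holds for $l=4$. This forces $a_2=a_3=a_4$, so the first holds for every $l$, and $a_1=0$. The claim follows.

This path satisfies (a), so it fails (c), and $w_{ki}\ge w_{i1}+a_l\ge a_1+a_l$. In particular $a_l<a_i$ and $a_l<a_k$. The path $ki1l$ now satisfies (a), (b), (d), so $w_{1k}\ge w_{ki}+a_l$. But then $1kil$ works.

\case{2} ($a_1=a_2$ and $a_3>a_4$). Every path $ijk4$ satisfies (b) and (d). If $w_{ij}$ is maximum over $i,j\in[3]$, it also satisfies (c), so it fails (a). Hence the maximum is $a_1$, and it is attained by $w_{31}$, so $a_3=a_1$. Then $p_{ij}=0$ for all $i,j\in[3]$, and the star at $4$ works.

\case{3} ($a_1=a_2>a_3=a_4$). The path $4123$ works unless $p_{13}=a_1$ or $p_{24}=a_2$; by symmetry assume $p_{13}=a_1$. Then $3124$ works unless $p_{23}=a_2$, and in that case $1324$ works.

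\case{4} (all $a_i$ are equal). The path $ijkl$ works if $p_{ij},p_{lk}>0$. So each perfect matching of $K_4$ has an edge $ij$ with $p_{ij}=p_{ji}=0$. These three edges cannot form a star, so they form a triangle. The star at the fourth vertex works.
\end{proof}

\begin{lemma}\label{no4}
$G$ is not $4$-split.
\end{lemma}

\begin{proof}
Call $x\in X$ a \emph{$c$-link} if it joins both pairs of color $c$. The pairs joined by $x$ cover $[4]$, so $x$ is a link or joins all three pairs containing some $i$. Choose a maximal set $\Lambda$ of colors for which we can select two $c$-links for each $c\in\Lambda$, with all selected vertices distinct.

If $c=c(ij)=c(kl)\in\Lambda$, extend its two links to disjoint bounded paths of color $c$ from $A_i$ to $A_k$. Treat their two ends in $A_i$ as a single non-trivial $i$-segment of color $c$, and similarly in $A_k$. In Observation \ref{segments}, the cycles on $ij$ and $kl$ then merge into one.

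We will choose a connected spanning graph $H\subseteq K_4$ containing both pairs of each color in $\Lambda$, and use only the pairs in $H$. This gives $|E(H)|-|\Lambda|$ cycles. Put every unselected vertex of $X$ which joins a pair of $H$ into a segment. Any vertex left over is a link of a color missing from $H$. At most one color is missing, and it is not in $\Lambda$, so at most one vertex is left over. Discard it. Now $u_i\approx a_i$.

Before choosing $H$, split each $A_i$ into at most four monochromatic paths by Lemma \ref{paths}(iii). Let $p_{ij}$ count the vertices on those of color $c(ij)$, and define $b_i$ as in Lemma \ref{tree}. By using pieces of these paths as segments, we can lower $u_i$ to any value which is at least $b_i+C$, with at most $C$ non-trivial segments in total. Here $C$ is a constant. So it suffices to find integers $m_{ij}\ge C$, for $ij\in H$, with
\[
\min\{u_i,b_i+C\}\le\sum_jm_{ij}\le u_i\quad\text{for all }i.
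\]
In a bipartite graph, non-negative integer edge weights with degrees in given intervals $[l_i,r_i]$ exist if $\sum_Il_i\le\sum_{N(I)}r_j$ for all $I$ within one side. This is the two-sided form of Hall's theorem. So for bipartite $H$, after subtracting $C$ from each $m_{ij}$, it is enough that \eqref{hall} holds with $\prec$.

If $\Lambda=\emptyset$, use Lemma \ref{tree}. If $|\Lambda|=3$, take $H=K_4$, so that all $b_i=0$, and put $m_{ij}=C$.

Let $|\Lambda|=2$, say $\Lambda=\{\text{red, green}\}$. Their pairs form a $4$-cycle with sides $\{1,3\}$ and $\{2,4\}$. If $a_1+a_3\approx a_2+a_4$, let $H$ be this $4$-cycle. It uses only two cycles, so we may remove a bounded monochromatic cycle from one part to get $u_1+u_3=u_2+u_4$. Suitable $m_{ij}$ then exist. Otherwise, say $a_1+a_3\succ a_2+a_4$, and add the pair $13$ to $H$. Then $b_1=b_3=0$. Put $m_{13}=C$, and lower $u_1,u_3$ to large values with sum $u_2+u_4+2C$.

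Finally let $\Lambda=\{\text{red}\}$. We may assume $a_1-a_2\succeq a_3-a_4\succeq0$.
\begin{itemize}
\item If $a_1-a_2\succ a_3-a_4$, take $H=\{12,34,13,14\}$, so $b_1=0$. Put $m_{12}=u_2$, $m_{34}=\min\{u_3,u_4\}-C$, and $m_{1j}=u_j-m_{34}$ for $j=3,4$. Then $\sum_jm_{1j}\approx a_2+a_3-a_4\prec a_1$.
\item If $a_1-a_2\approx a_3-a_4$ is large, take the path $H=2134$, which uses two cycles. Remove a bounded monochromatic cycle from $A_1$ or $A_3$ to get $u_1-u_2=u_3-u_4$, and let $m_{13}$ be this number.
\item If $a_1\approx a_2$ and $a_3\approx a_4$, the red-blue $4$-cycle satisfies \eqref{hall} with $\prec$, unless $p_{ij}\approx a_i$ and $p_{ji}\approx a_j$ for a green pair $ij$. In that case the red-green $4$-cycle satisfies it, since $i$ and $j$ lie on opposite sides of that cycle.\qedhere
\end{itemize}
\end{proof}

\subsection{Three large parts}

Here the inequalities of Hall type can be tight. The next lemma identifies when this happens.

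\begin{lemma}\label{tight}
Let $A$ be a large set. For $c\in\{\text{red, blue}\}$, let $f_c$ be the least number of paths of color $c$ that partition $A$, and let $g_c$ be the least number that do so together with one green path. Then
\[
f_{\rm red}+g_{\rm blue}\preceq|A|\qquad\text{and}\qquad f_{\rm blue}+g_{\rm red}\preceq|A|.
\]
If both hold with $\approx$, then $A$ is nearly monochromatic.
\end{lemma}

\begin{proof}
Apply Lemma \ref{paths}(iii), and let $Y_c$ be the set covered in color $c$. For $\{c,c'\}=\{\text{red, blue}\}$ we have $f_c\preceq|A|-|Y_c|$ and $g_{c'}\preceq|Y_c|$. Suppose that these four bounds hold with $\approx$. Then $A\sm Y_c$ has no large matching of color $c$, for $c$ red or blue.

If $Y_{\rm green}$ is large, it is therefore nearly green. Suppose that $Y_{\rm red}$, say, is also large. Choose many disjoint edges of the red paths, and a large set $Q$ in the core of $Y_{\rm green}$, so that the first ends of these edges are joined to $Q$ in one color, and so are the second ends. Neither color is blue. If one is green, then by Observation \ref{core} a green path covers the core and any constant number of these ends, so $g_{\rm blue}\prec|Y_{\rm red}|$. If both are red, subdividing the edges with vertices of $Q$ gives $f_{\rm red}\prec|A|-|Y_{\rm red}|$. Both are contradictions, so $A$ is nearly green.

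If $Y_{\rm green}$ is bounded, then $Y_{\rm red}$ has no large green path, since that would lower $g_{\rm blue}$. So $Y_{\rm red}$ is bounded or nearly red, and likewise $Y_{\rm blue}$ is bounded or nearly blue. Suppose that both are large, and take large subsets of their cores joined in one color. If this color is $c\in\{\text{red, blue}\}$, Observation \ref{core} gives $f_c\prec|A|-|Y_c|$. If it is green, take a green path of any constant length between the two subsets. The rest of the blue core is one blue path, so $g_{\rm blue}\prec|Y_{\rm red}|$. Hence only one of the two sets is large.
\end{proof}

\begin{lemma}\label{no3}
$G$ is not $3$-split.
\end{lemma}

\begin{proof}
Throughout, $\{i,j,k\}=[3]$. Replace each nearly monochromatic $A_i$ by its core, moving the other vertices to $X$. Let $A_4$ be the set of vertices of $X$ which join none of the three pairs, and remove it from $X$. Its vertices have color $c(i4)$ to almost all of $A_i$. Move the exceptions to $X$. Now $A_1,\dots,A_4$ follow the pattern, $q=|A_4|$ is bounded, and every vertex of $X$ joins a pair in $[3]$.

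Color $c(ij)$ is \emph{linked} if there are two disjoint paths of that color from $A_i\cup A_j$ to $A_k\cup A_4$; we may take their interiors in $X$. A \emph{$c(ij)$-link} is a vertex of $X$ which joins $ij$ and has many neighbors of color $c(ij)$ in $A_k$. A color which is not linked has at most one link.

We say $A_4$ is \emph{harmless} if it is empty or some color is linked. If $c(ij)$ is linked and $q\geq1$, we can connect the two paths through $A_k\cup A_4$ and obtain a bounded segment of color $c(ij)$ which covers $A_4$. Assume that $a_1\ge a_2,a_3$.

\case{1} ($a_1\succ a_2+a_3$). Put each vertex of $X$ with many red or blue neighbors in $A_1$ into a $1$-segment. The other vertices of $X\cup A_4$ are green to almost all of $A_1$. Apply Lemma \ref{surplus} with $d=u_1-u_2-u_3$. It gives a green cycle and leaves $u_1=u_2+u_3$, so a red and a blue cycle finish.

\case{2} ($a_1\prec a_2+a_3$, or $a_1\approx a_2+a_3$ and $A_1$ is not nearly green). In the second situation, a piece of a large red or blue path in $A_1$ lowers $u_1$ by a large amount, which we may take as small as we please. So if $A_4$ is harmless, we put $A_4\cup X$ into segments and finish by Observation \ref{segments}. Assume that $q\ge1$ and that no color is linked.

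Obtain $A_i'$ from $A_i$ in two steps. First delete the neighbors of color $c$ of each $x\in X$, whenever there are boundedly many of them in $A_i$. Then delete a bounded reserve. It contains two private neighbors of each $x\in X$ in each of its remaining colors, and $|X|+q$ spare vertices. Let $f(i,j)$ be the least number of paths of color $c(ij)$ that partition $A_i'$. Let $g(i,j)$ be the least number that do so together with one path of color $c(i4)$. We claim that
\begin{equation}\label{fg}
g(i,j)+f(k,j)\succeq a_j.
\end{equation}

Suppose not. Use the reserve to put the vertices which join $ij$ or $jk$ into segments. Any other vertex of $X$ is a $c(ik)$-link, which we discard, or has color $c(i4)$ to $A_i'$ and its spare vertices. Vertices of the latter kind, together with $A_4$ and the path of color $c(i4)$, can be joined into one cycle using spare vertices. By cutting paths, and by shortening the path of color $c(i4)$, we can give $u_i$ any value from $g(i,j)+O(1)$ to $a_i-O(1)$. Similarly $u_k$ can take any value from $f(k,j)+O(1)$ to $a_k-O(1)$. We can also arrange that $g(i,j)+f(k,j)\prec u_j\prec a_i+a_k$. So we may choose $u_i$ and $u_k$ large with $u_i+u_k=u_j$, and cycles on $ij$ and $jk$ finish. This proves \eqref{fg}.

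Lemma \ref{tight} gives $g(i,j)+f(i,k)\preceq a_i$. Sum this and \eqref{fg} over the three rotations of $(i,j,k)$. It follows that all these inequalities hold with $\approx$, so each $A_i$ is nearly monochromatic.

If $A_i$ is nearly $c(ik)$, then $f(i,k)\approx0$, so $g(j,k)\approx a_k$ is large, and $A_j$ is nearly $c(ji)$. In turn $A_k$ is nearly $c(kj)$. Hence, reversing the cyclic order if necessary, we may assume that each $A_i$ is nearly $c(ij)$ or nearly $c(i4)$, where from now on $j=i+1$ and $k=i+2$ modulo $3$. Then $g(i,j)\approx0$ and $f(i,k)\approx a_i$ for all $i$, so $a_1\approx a_2\approx a_3$.

Choose large sets $Q_i\subseteq A_i$ which are homogeneous for $X\cup A_4$. For $x\in X\cup A_4$, let $\sigma_i$ be $+$, $-$, or $0$ according as $x$ has color $c(ij)$, $c(ik)$, or $c(i4)$ to $Q_i$. For each $i$ we attempt to build a cycle on $jk$, and two cycles through $A_i$ with colors $c(ij)$ and $c(i4)$. We place $x$ by the first rule that applies.
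\begin{center}
\begin{tabular}{llr}
condition & placement of $x$ & $w_i(x)$\\ \hline
$\sigma_k=-$ & in a $k$-segment of color $c(jk)$ & $1$\\
$\sigma_i\neq-$ & in the cycle through $A_i$ having its color to $Q_i$ & $0$\\
$\sigma_j=+$ & in a $j$-segment of color $c(jk)$ & $-1$\\
$\sigma_j=-$ & in a $j$-segment of color $c(ij)$ & $-2$\\
$\sigma_j=0$ & discarded & $0$
\end{tabular}
\end{center}
A discarded vertex is a $c(ik)$-link, so there is at most one. If the cycle on $jk$ covers $A_k$, it leaves $e_i=a_j-a_k+\sum_xw_i(x)$ trivial segments of $A_j$. This number is bounded.

Suppose that $e_i\ge0$. Send these $e_i$ vertices, and the $j$-segments of color $c(ij)$, to the cycle of color $c(ij)$. Of the two cycles through $A_i$, build the one not having the main color of $A_i$ by alternating with vertices of $Q_i$. Build the other by Observation \ref{core}, and we are done.

It remains to see that $e_1+e_2+e_3\ge0$. If $x$ has $0$, $1$, $2$, or $3$ minus signs, then $w_1(x)+w_2(x)+w_3(x)$ is respectively $0$, at least $1-1$, exactly $1+1-2$, or $3$. This completes Case 2.

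\case{3} ($a_1\approx a_2+a_3$ and $A_1$ is nearly green). We use two constructions.

\smallskip\noindent\emph{First construction.} Put every vertex which joins $12$ or $13$ into a segment. The set $X_0$ of other vertices of $X$ consists of green links. The number $e=u_1-u_2-u_3$ is bounded. We use cycles on $12$ and $13$, so a third cycle and a discarded vertex must cover $X_0\cup A_4$ and bring $e$ to zero.

Suppose that green is linked, and choose the two linking paths before forming segments. Connect them by a long bounded green path in $A_2\cup A_3$. Observation \ref{core} closes it to a cycle through $X_0\cup A_4$ and the right number of vertices of $A_1$. So green is not linked, and $|X_0|\le1$.

Suppose that $A_4$ is harmless, and first cover it by a red or blue segment. If $e\ge0$, take a green cycle with $e$ vertices in $A_1$. If $e<0$ is even, take one with $-e$ vertices in $A_2\cup A_3$. In both cases discard $X_0$. If $e<0$ is odd, take a green cycle on $X_0$ and $-e$ vertices of $A_2\cup A_3$; when $X_0=\emptyset$, discard a vertex of $A_2$ instead to make $e$ even. So $q\ge1$ and no color is linked.

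If we can arrange $e\ge q$, we discard $X_0$ and take a green cycle through $A_4$ and $e$ vertices of $A_1$. Hence $A_2$ has no large red path and $A_3$ has no large blue path.

\smallskip\noindent\emph{Second construction.} Put every vertex which joins $23$ into a green segment, and let $h=u_2-u_3$. By symmetry assume $h\ge0$. A green cycle on $23$ covers all these segments except $h$ vertices of $A_2$. A second green cycle, given by Observation \ref{core}, covers $A_4$, the other vertices of $X$ with many green neighbors in $A_1$, and any desired large number of vertices of $A_1$. Let $Y$ be the rest of $X$. A third cycle and a discarded vertex must deal with $Y$ and the $h$ vertices of $A_2$.

If $h$ is large, take the third cycle on $12$; note that $a_1-h$ is large. A vertex of $Y$ which does not join $12$ is a blue link, and we discard it. So $h$ is bounded. A large green path in $A_2$ or $A_3$ would let us make $|h|$ large, so there is none. Thus $A_2$ is nearly blue and $A_3$ is nearly red.

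Let $Y_1$ be the set of vertices of $Y$ with many red neighbors in $A_2$ and many blue neighbors in $A_3$. In the first construction, each of them can go into a $1$-segment or a $2$-segment, and the choice changes $e$ by $2$. So if $|Y_1|\ge q$, we can arrange $e\ge q$ or $e\le-q$. In the latter case we discard $X_0$ and use a blue cycle through $A_4$ and $-e$ vertices of $A_2$. Hence $|Y_1|<q$.

Every $y\in Y\sm Y_1$ is a red or a blue link. For example, let $y$ be blue to almost all of $A_2$. If it is not a blue link, then it is red to almost all of $A_1\cup A_3$, and so is a red link. Since red is not linked, no two objects among the red links and the red $Y_1,A_4$-edges are disjoint. So one vertex meets them all, and the same holds for blue. We get a set $Z\subseteq Y\cup A_4$ with $|Z|\le2$ and $Y\sm Y_1\subseteq Z$, such that all edges between $Y_1\sm Z$ and $A_4\sm Z$ are green.

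Obtain $Y'$ from $Y_1\sm Z$ by deleting $|Z\cap A_4|$ vertices, or all of them if there are fewer. Then $|Y\sm Y'|\le2$, and $Y'$ is empty or smaller than $A_4\sm Z$. So $Y'$ lies on a green path with ends in $A_4$, which we add to the second green cycle.

Discard one vertex of $Y\sm Y'$. If none remains, the third cycle is a blue cycle on $h$ vertices of $A_2$. Suppose that a vertex $y$ remains. If $h=0$, the third cycle is $y$ itself. If $y$ has many blue neighbors in $A_2$, take a blue cycle through $y$ and $h$ vertices of $A_2$. Otherwise $y$ is red to almost all of $A_2$, and we take a red cycle through $y$, $h$ vertices of $A_2$, and $h-1$ vertices of $A_1$. In each case we are done.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
If the theorem is false, then by Lemma \ref{structure} the counterexample $G$ has a triangular structure, is $4$-split, or is $3$-split. These possibilities are excluded by Lemmas \ref{notri}, \ref{no4}, and \ref{no3}.
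\end{proof}

A single vertex is a cycle, so Corollary \ref{four} follows from Theorem \ref{main} and Proposition \ref{sharp}.

\section{Conclusion}

Our proof gives no explicit value of $n_0$, and we do not know whether Theorem \ref{main} holds for every $n$. The regularity lemma enters only through Theorem \ref{DN}, which we apply to graphs whose minimum degree is nearly nine tenths of their order.

It also remains open to describe the large $3$-colorings in which the extra vertex is needed. In particular, is it always possible to delete at most three vertices from such a coloring so that the rest splits into four non-empty sets which follow the pattern, as in Section \ref{sec:sharp}?

\end{document}
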